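# A short proof of Gluck's sharp extension inequality by polarization in spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gluck's sharp inequality for the conformally invariant extension operators on the upper half space, in the full range of parameters. The proof uses one identity for inversions, a two-point convexity inequality, and weak compactness of the unit ball of $L^p$. We also give a short proof of Gluck's classification of all nonnegative solutions of the Euler–Lagrange equation.

## 1. Introduction

### The theorems

Let $n\ge2$ and $m=n-1$, and identify $\partial\mathbb R^n_+$ with $\mathbb R^m$. Let $B$ be the open unit ball of $\mathbb R^n$ and $S=\partial B$, with surface measure $dS$ and area $|S|$. For real $\alpha,\beta$ put

$$
Eg(x)=\int_{\mathbb R^m}\frac{x_n^\beta\, g(y)}{|x-y|^{n-\alpha}}\,dy\qquad(x\in\mathbb R^n_+),
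$$

$$
\frac1p=\frac{n+\alpha-2}{2m},\qquad \frac1{p'}=1-\frac1p=\frac{n-\alpha}{2m},\qquad \frac1q=\frac{n-\alpha-2\beta}{2n}.
$$

Gluck [G] assumes

$$
\beta\ge0,\qquad 0<\alpha+\beta<n-\beta,\qquad \frac{n-\alpha-2\beta}{2n}+\frac{n-\alpha}{2(n-1)}<1 .
$$

The first two conditions give $0<1/q<1/p'$, and the third says $1/q<1/p$. We assume only

$$
0<\frac1q<\min\Big(\frac1p,\frac1{p'}\Big). \tag{H}
$$

In particular $1<p<\infty$. For $d>0$ and $y_0\in\mathbb R^m$ let

$$
h_{d,y_0}(y)=\Big(\frac{2d}{d^2+|y-y_0|^2}\Big)^{(n+\alpha-2)/2}.
$$

**Theorem 1** (the sharp inequality, [G, Theorem 1.1]). *Assume* (H). *For all $g\in L^p(\mathbb R^m)$,*

$$
\|Eg\|_{L^q(\mathbb R^n_+)}\le C_e\,\|g\|_{L^p(\mathbb R^m)},
$$

*where*

$$
C_e=|S|^{-1/p}\,\Big\|\int_S\Big(\frac{1-|\xi|^2}{2}\Big)^{\beta}|\xi-\zeta|^{\alpha-n}\,dS_\zeta\Big\|_{L^q(B,\,d\xi)}<\infty .
$$

*Equality holds for every $h_{d,y_0}$, so $C_e$ is optimal.*

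By duality, the adjoint of $E$ has the same norm, which is [G, Corollary 1.2].

**Theorem 2** (classification, [G, Theorem 1.3]). *Assume* (H). *Let $0\le g\in L^p(\mathbb R^m)$ be a nonzero solution of*

$$
g(y)^{p-1}=\int_{\mathbb R^n_+}\frac{x_n^\beta\,(Eg(x))^{q-1}}{|x-y|^{n-\alpha}}\,dx\quad\text{for a.e. }y. \tag{1}
$$

*Then $g=c_0h_{d,y_0}$ for some $d,y_0$, where $c_0=|S|^{-1/p}C_e^{-q/(q-p)}$. As $x_n\downarrow0$:*

* *(a) if $\alpha<1$, then $x_n^{1-\alpha-\beta}Eg(x',x_n)\to g(x')\int_{\mathbb R^m}(1+|z|^2)^{(\alpha-n)/2}dz$;*
* *(b) if $\alpha=1$, then $-Eg(x',x_n)/(x_n^\beta\log x_n)\to|\mathbb S^{n-2}|\,g(x')$;*
* *(c) if $\alpha>1$, then $x_n^{-\beta}Eg(x',x_n)\to\kappa\, c_0^{2-p}g(x')^{p-1}$, where $\kappa=\int_S|e_n-\zeta|^{\alpha-n}dS_\zeta$.*

*The extremals in Theorem 1 are exactly the scalar multiples of the functions $h_{d,y_0}$.*

The constant in (c) is written $C(n,\alpha)$ in [G]. Its exact value, given above, involves $\beta$ through $c_0$.

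### Previous proofs

Special cases of Theorem 1 are due to Hang, Wang and Yan [HWY] ($\alpha=0$, $\beta=1$), Chen [C] ($\alpha+\beta=1$), Dou and Zhu [DZ] ($\beta=0$, $\alpha>1$), and Dou, Guo and Zhu [DGZ] ($\beta=1$, $\alpha\ge2$). Boundedness and existence of extremals for more general weights and exponents are treated in [NNN]. For the sharp constant in the general case, the 2026 papers [YZ] and [CGZ] rely on Gluck's proof, and I know of no later simplification.

Gluck proves a subcritical inequality and then a compactness lemma, which gives subcritical extremals. He shows that these are constant by the method of moving planes for a weighted integral system, with separate cases according to the exponents. Then he passes to the critical limit. For Theorem 2 he uses moving spheres, again in cases, a second moving planes argument, a lemma of Li [L], and the Frank–Lieb characterization of inversion-invariant measures [FL].

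One could also adapt the Carlen–Loss proof [CL] of the sharp Hardy–Littlewood–Sobolev inequality to Theorem 1. That route needs both the Riesz rearrangement inequality and the convergence theorem for competing symmetries.

### What is new

The contribution is the proofs, which use none of the results just mentioned.

For Theorem 1 we sort the values of a function on $S$ and of its Kelvin transform in a sphere orthogonal to $S$, placing the larger value on the side of the origin. This operation preserves the $L^p$ norm and does not decrease the norm of the extension. The key observation is that **it does not increase the supremum**. We can therefore maximize under the extra constraint $0\le f\le M$. There a maximizer exists by dominated convergence, and the same operation forces a suitably chosen maximizer to be constant. The argument needs no preliminary non-sharp inequality, subcritical exponents, Euler–Lagrange equation, moving planes or rearrangement theorem.

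For Theorem 2 we move spheres once, towards a maximum point of the extension. A single use of Jensen's inequality replaces the case distinctions. No regularity theory or classification lemma is needed.

The ingredients have a history. Two-point rearrangement (polarization), combined with maximizing an auxiliary functional over a compact class, is the method of Baernstein and Taylor [BT]. Polarization in spheres is used in geometric function theory [D], and Frank and Lieb [FL] use inversions for sharp inequalities in a different way. A bound $f\le M$ also provides domination in [CL]. Moving spheres and the integral form of moving planes come from [LZ], [L] and [CLO].

## 2. Passage to the ball

Put $s=m/p'=(n-\alpha)/2$, so that $s+m/p=m$ and $s=\beta+n/q$. Define

$$
d\sigma=\frac{dS}{|S|},\qquad dV=\Big(\frac2{1-|\xi|^2}\Big)^nd\xi,
$$

$$
k(\xi,\zeta)=\Big(\frac{1-|\xi|^2}{|\xi-\zeta|^2}\Big)^s,\qquad Pf(\xi)=\int_Sk(\xi,\zeta)f(\zeta)\,d\sigma(\zeta),\qquad \phi=P1 .
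$$

Thus $P$ is a Poisson transform of hyperbolic space. For $f\in L^1(\sigma)$, the function $Pf$ is continuous on $B$ and $Pf(0)=\int f\,d\sigma$. From now on $\|\cdot\|_p$ and $\|\cdot\|_q$ denote the norms of $L^p(S,\sigma)$ and $L^q(B,V)$.

Let $w(\xi)=2/|\xi+e_n|^2$. The inversion $T\xi=-e_n+w(\xi)(\xi+e_n)$ exchanges $B$ and $\mathbb R^n_+$. For $x=T\xi$ and $y=T\zeta$, with $\zeta\in S$, the standard formulas are

$$
x_n=w(\xi)\frac{1-|\xi|^2}{2},\qquad |x-y|^2=w(\xi)w(\zeta)|\xi-\zeta|^2,\qquad dy=w(\zeta)^m\,dS,\qquad \frac{dx}{x_n^n}=dV. \tag{2}
$$

Given $g$, let $f=w^{m/p}\,g\circ T$ on $S$. Then

$$
x_n^{n/q}Eg(x)=\int_{\mathbb R^m}\Big(\frac{x_n}{|x-y|^2}\Big)^sg(y)\,dy=2^{-s}|S|\,Pf(\xi).
$$

Hence $\|Eg\|_{L^q}=2^{-s}|S|\,\|Pf\|_q$, while $\|g\|_{L^p}=|S|^{1/p}\|f\|_p$. The function inside the norm defining $C_e$ equals $2^{-s}|S|\,\big(2/(1-|\xi|^2)\big)^{n/q}\phi(\xi)$. Therefore $C_e=2^{-s}|S|^{1-1/p}\|\phi\|_q$. Finally, $h_{d,y_0}$ corresponds to

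$$
f_b(\zeta)=\Big(\frac{1-|b|^2}{|b-\zeta|^2}\Big)^{m/p},\qquad b=T(y_0,d)\in B .
$$

So Theorem 1 is the statement that

$$
\|\phi\|_q<\infty\qquad\text{and}\qquad\|Pf\|_q\le\|\phi\|_q\,\|f\|_p, \tag{3}
$$

with equality for each $f_b$.

## 3. Proof of Theorem 1

**Lemma 3.** *We have $\phi\in L^q(V)$, and $\phi(\xi)\to0$ as $|\xi|\to1$.*

*Proof.* Choose $r$ with $\max(p,p')<r<q$, and write $\xi=|\xi|\eta$ with $\eta\in S$. Both $1-|\xi|^2$ and $|\eta-\zeta|$ are at most $2|\xi-\zeta|$. Since $r>p'$, this gives

$$
k(\xi,\zeta)\le C(1-|\xi|^2)^{m/r}\,|\eta-\zeta|^{-m(1/p'+1/r)} .
$$

Since $r>p$, the last factor has a finite integral over $S$, independent of $\eta$. Thus $\phi\le C(1-|\xi|^2)^{m/r}$. This function lies in $L^q(V)$ because $mq/r-n>-1$. ∎

### Inversions

For $a\in\mathbb R^n$ with $|a|>1$, put

$$
\rho^2=|a|^2-1,\qquad j(\xi)=\frac{\rho^2}{|\xi-a|^2},\qquad R\xi=a+j(\xi)(\xi-a),
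$$

$$
\ell(\xi)=|\xi-a|^2-\rho^2=1+|\xi|^2-2a\cdot\xi .
$$

The map $R$ is the inversion in the sphere $\{\ell=0\}$. It is an involution with conformal factor $j$, and $j\circ R=1/j$. Expanding the squares gives

$$
1-|R\xi|^2=j(\xi)(1-|\xi|^2),\qquad
\frac{|R\xi-\zeta|^2}{j(\xi)}=|\xi-\zeta|^2+\frac{\ell(\xi)\ell(\zeta)}{\rho^2}=\frac{|\xi-R\zeta|^2}{j(\zeta)} . \tag{4}
$$

So $R$ preserves $B$, $S$ and $V$, and its Jacobian on $S$ is $j^m$.

Let $B_\pm$ and $S_\pm$ be the parts of $B$ and $S$ where $\pm\ell>0$. They cover $B$ and $S$ up to null sets, and $R$ exchanges the two signs. Note that

$$
0\in B_+\qquad\text{and}\qquad j<1\ \text{ on }S_+ .
$$

By (4), we have $k(R\xi,\zeta)=j(\zeta)^sk(\xi,R\zeta)$ and

$$
D(\xi,\zeta):=k(\xi,\zeta)-k(R\xi,\zeta)>0\quad\text{on }B_+\times S_+\text{ and on }B_-\times S_- . \tag{5}
$$

Define the Kelvin transform $\tilde f=j^{m/p}\,f\circ R$. It is an involution. Substituting $\zeta\mapsto R\zeta$ on one of the two caps gives, for either sign,

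$$
\|f\|_p^p=\int_{S_\pm}\big(|f|^p+|\tilde f|^p\big)\,d\sigma,\qquad
Pf(\xi)=\int_{S_\pm}\big(k(\xi,\zeta)f(\zeta)+k(R\xi,\zeta)\tilde f(\zeta)\big)\,d\sigma(\zeta). \tag{6}
$$

In particular $\|\tilde f\|_p=\|f\|_p$ and $P\tilde f=(Pf)\circ R$.

For $b\in B\setminus\{0\}$ and $a=b/|b|^2$ we have $R0=b$ and $\tilde1=f_b$. Also $f_0=1$. Thus every $f_b$ gives equality in (3).

### Polarization

For $0\le f\in L^p$ define

$$
f^\sharp=\max(f,\tilde f)\ \text{ on }S_+,\qquad f^\sharp=\min(f,\tilde f)\ \text{ on }S_- .
$$

**Lemma 4.**

1. *$\|f^\sharp\|_p=\|f\|_p$. If $f\le M$, then $f^\sharp\le M$.*
2. *$\|Pf^\sharp\|_q\ge\|Pf\|_q$.*
3. *$Pf^\sharp(0)>Pf(0)$, unless $f\ge\tilde f$ a.e. on $S_+$.*

*Proof.* On $S_+$, passing from $f$ to $f^\sharp$ replaces the pair $(f,\tilde f)$ by $(\max(f,\tilde f),\min(f,\tilde f))$. So the norm is unchanged, by (6). If $f\le M$, then $\tilde f\le M$ on $S_+$, because $j<1$ there. On $S_-$ we have $f^\sharp\le f$. This proves part 1.

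Let $u=Pf$ and $v=Pf^\sharp$. For $\xi\in B_+$, (5) and (6) give

$$
v(\xi)+v(R\xi)=u(\xi)+u(R\xi),
$$

$$
v(\xi)-u(\xi)=\int_{S_+}D(\xi,\cdot)\,(\tilde f-f)_+\,d\sigma\ge0,\qquad
v(\xi)-u(R\xi)=\int_{S_+}D(\xi,\cdot)\,(f-\tilde f)_+\,d\sigma\ge0 .
$$

The formula for $v(\xi)-u(\xi)$ at $\xi=0$ gives part 3.

The pair $(v(\xi),v(R\xi))$ has the same sum as $(u(\xi),u(R\xi))$, and its maximum is at least as large. By convexity,

$$
v(\xi)^q+v(R\xi)^q\ge u(\xi)^q+u(R\xi)^q .
$$

Integrating over $B_+$ against the $R$-invariant measure $V$ gives part 2. ∎

**Lemma 5.** *Let $f\in L^p$. If for every $|a|>1$ we have $f\ge\tilde f$ a.e. on $S_+$, then $f$ is constant.*

*Proof.* Take $a=te$ with $e\in S$, and let $t\to\infty$. Uniformly on $S$, we have $j(\zeta)=1+2(e\cdot\zeta)/t+O(t^{-2})$. So $R\zeta=j\zeta+(1-j)te$ tends uniformly to the reflection $Q\zeta=\zeta-2(e\cdot\zeta)e$.

Let $\psi\ge0$ be continuous and supported in the hemisphere $\{e\cdot\zeta<0\}$, which lies in $S_+$. Then

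$$
\int f\psi\,d\sigma\ \ge\ \int\tilde f\psi\,d\sigma=\int f\,j^s\,(\psi\circ R)\,d\sigma\ \longrightarrow\ \int(f\circ Q)\,\psi\,d\sigma .
$$

Thus $f\ge f\circ Q$ a.e. on this hemisphere. Replacing $e$ by $-e$ gives the same inequality on the other hemisphere, so $f=f\circ Q$ a.e. Reflections generate $O(n)$, and therefore $f$ is constant. ∎

### Proof of (3)

Fix $M>0$. The set

$$
K=\{f:\ 0\le f\le M,\ \|f\|_p\le1\}
$$

is closed, bounded and convex in $L^p$, hence weakly sequentially compact. If $f_i\rightharpoonup f$ in $K$, then $Pf_i\to Pf$ pointwise, since each $k(\xi,\cdot)$ is bounded. Moreover $0\le Pf_i\le M\phi$. By Lemma 3 and dominated convergence, $\|Pf_i\|_q\to\|Pf\|_q$.

The maximizers of $\|Pf\|_q$ on $K$ therefore form a nonempty, weakly sequentially compact set. Among them choose $f$ with the largest value of $Pf(0)=\int f\,d\sigma$.

For every $|a|>1$, parts 1 and 2 of Lemma 4 show that $f^\sharp$ is also a maximizer in $K$. By part 3 and the choice of $f$, we have $f\ge\tilde f$ a.e. on $S_+$. By Lemma 5, $f$ is a constant, and this constant is at most $1$. So the maximum over $K$ is at most $\|\phi\|_q$.

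Now let $f$ be arbitrary with $\|f\|_p\le1$. Apply this bound to $\min(|f|,M)$ and let $M\to\infty$. Monotone convergence gives

$$
\|Pf\|_q\le\big\|P|f|\big\|_q\le\|\phi\|_q .
$$

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The right side of (1) equals

$$
\int_{\mathbb R^n_+}\Big(\frac{x_n}{|x-y|^2}\Big)^s\big(x_n^{n/q}Eg\big)^{q-1}\frac{dx}{x_n^n},
$$

and the left side equals $w(\zeta)^{-s}f(\zeta)^{p-1}$. By (2), equation (1) therefore becomes, up to a positive constant factor,

$$
f(\zeta)^{p-1}=\int_Bk(\xi,\zeta)\,u(\xi)^{q-1}\,dV(\xi),\qquad u=Pf . \tag{7}
$$

Since $q\ne p$, we can remove that factor by rescaling $f$.

Let $0\le f\in L^p$ be a nonzero solution of (7). We show that $f$ is a multiple of some $f_b$. The function $u$ is positive and continuous, and $u\in L^q(V)$ by (3). By (7), $f>0$ a.e.

### Step 1. Normalization

The identity $k(R\xi,\zeta)=j(\zeta)^sk(\xi,R\zeta)$ and the invariance of $V$ show that $\tilde f$ also solves (7), with extension $\tilde u=u\circ R$.

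Every $\psi\in L^p$ satisfies $|P\psi|\le\|\psi\|_p$ on $B$. This is clear at $0$, and elsewhere it follows from $P\psi(R0)=\int\tilde\psi\,d\sigma$. Hence $u\le M\phi+\|(f-M)_+\|_p$ for every $M>0$. By Lemma 3, $u(\xi)\to0$ as $|\xi|\to1$, so $u$ attains its maximum in $B$.

After a Kelvin transform we may assume that $u$ has a maximum at $0$. It now suffices to show that $f$ is constant.

### Step 2. A gap estimate

For $|a|>1$ let

$$
A=\{\xi\in B_-:\ u(\xi)>\tilde u(\xi)\}.
$$

We claim that there is $\gamma>0$, independent of $a$, such that

$$
A\neq\emptyset\quad\Longrightarrow\quad\int_Au^q\,dV\ge\gamma . \tag{8}
$$

From (6), and from (7) after substituting $\xi\mapsto R\xi$ on $B_+$, we obtain

$$
u-\tilde u=\int_{S_-}D\,(f-\tilde f)\,d\sigma,\qquad
f^{p-1}-\tilde f^{\,p-1}=\int_{B_-}D\,(u^{q-1}-\tilde u^{\,q-1})\,dV . \tag{9}
$$

Introduce the relative differences

$$
\delta=(1-\tilde f/f)_+\mathbf 1_{S_-},\qquad \varepsilon=(1-\tilde u/u)_+\mathbf 1_{B_-} .
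$$

We have $0<D<k$ on $B_-\times S_-$. Also, for $\theta>0$ and $0\le z<1$, the ratio $(1-z^\theta)/(1-z)$ lies between $1$ and $\theta$. So (9) gives, with $C=C(p,q)$,

$$
\varepsilon u\le P(\delta f),\qquad
\delta(\zeta)\le C\int_B\varepsilon(\xi)\,\frac{k(\xi,\zeta)\,u(\xi)^{q-1}\,dV(\xi)}{f(\zeta)^{p-1}} .
$$

By (7), the last integral is an average of $\varepsilon$ against a probability measure. Apply Jensen's inequality with the $p$-th power, multiply by $f^p$, and integrate over $S$. Together with Hölder's inequality, this gives

$$
\|\delta f\|_p^p\le C^p\int_B\varepsilon^pu^q\,dV\le C^p\,\|\varepsilon u\|_q^p\Big(\int_Au^q\,dV\Big)^{1-p/q}.
$$

On the other hand, $\|\varepsilon u\|_q\le\|\phi\|_q\|\delta f\|_p$ by (3). If the open set $A$ is nonempty, then $0<\|\varepsilon u\|_q<\infty$. Cancelling this factor proves (8).

### Step 3. Moving the sphere

Fix $e\in S$ and take $a=te$ with $t>1$. The sets

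$$
B_-(t)=\{\xi\in B:\ 1+|\xi|^2<2t\,e\cdot\xi\},\qquad S_-(t)=\{\zeta\in S:\ e\cdot\zeta>1/t\}
$$

increase strictly with $t$, and $\bigcap_{t>1}B_-(t)=\emptyset$. By (8), $A(t)=\emptyset$ for $t$ near $1$.

Suppose that some $A(t)$ is nonempty, and let $\tau>1$ be the infimum of such $t$. By continuity of $u$, also $A(\tau)=\emptyset$. For each $t\le\tau$, the second formula in (9) gives $f\le\tilde f$ a.e. on $S_-(t)$. The first formula then leaves two alternatives:

* (i) $f=\tilde f$ a.e., and so $u=\tilde u$;
* (ii) $u<\tilde u$ everywhere in $B_-(t)$.

For $t<\tau$, (6) gives

$$
\int_{S_-(t)}f^p\,d\sigma<\int_{S_-(\tau)}f^p\,d\sigma\le\tfrac12\|f\|_p^p .
$$

This excludes (i), so (ii) holds for all $t<\tau$. Consequently $u$ has no maximum point in $\bigcup_{t<\tau}B_-(t)=B_-(\tau)$. At $t=\tau$, alternative (i) would make $R0\in B_-(\tau)$ a maximum point. Hence (ii) holds at $\tau$ too.

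It follows that $\mathbf 1_{A(t)}\to0$ a.e. as $t\to\tau$, and so $\int_{A(t)}u^q\,dV\to0$. By (8), $A(t)=\emptyset$ for all $t$ near $\tau$. This contradicts the definition of $\tau$.

Thus $A=\emptyset$ for every $a$. By (9), $f\le\tilde f$ a.e. on $S_-$, which is equivalent to $f\ge\tilde f$ a.e. on $S_+$. Lemma 5 shows that $f$ is constant.

### Step 4. The constant and the extremals

Undoing the normalization gives $g=c\,h_{d,y_0}$. Multiplying (1) by $g$ and integrating gives

$$
\|g\|_{L^p}^p=\|Eg\|_{L^q}^q=C_e^q\|g\|_{L^p}^q .
$$

Since $\|h_{d,y_0}\|_{L^p}=|S|^{1/p}$, we get $c=c_0$.

Let $g\ne0$ be an extremal in Theorem 1. Then $|g|$ is also an extremal, and $|Eg|=E|g|$ a.e. Since the kernel is positive, $g$ is a scalar multiple of $|g|$. The first variation at $|g|$ shows that a positive multiple of $|g|$ solves (1). So $g$ is a multiple of some $h_{d,y_0}$.

### Step 5. Boundary limits

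These are direct computations, essentially as in [G].

(a) The substitution $y=x'+x_nz$ gives

$$
x_n^{1-\alpha-\beta}Eg(x)=\int_{\mathbb R^m} g(x'+x_nz)\,(1+|z|^2)^{(\alpha-n)/2}\,dz .
$$

The function $g$ is bounded and continuous, and $n-\alpha>m$, so dominated convergence applies.

(b) Here $x_n^{-\beta}Eg(x)=\int g(y)\,(x_n^2+|y-x'|^2)^{-m/2}dy$. The region $|y-x'|>1$ contributes $O(1)$, since $g(y)=O(|y|^{-m})$. On the remaining ball, replacing $g(y)$ by $g(x')$ costs $O(1)$, since $g$ is Lipschitz. What is left is

$$
|\mathbb S^{n-2}|\,g(x')\int_0^{1/x_n}\frac{r^{m-1}\,dr}{(1+r^2)^{m/2}}=-|\mathbb S^{n-2}|\,g(x')\log x_n+O(1).
$$

(c) By monotone convergence, the limit is $Ig(x')$, where $Ig(x')=\int g(y)|x'-y|^{-2s}dy$. On $\mathbb R^m$ we have $h_{1,0}=w^{m/p}$ and $|Tx'-Ty|^2=w(x')w(y)|x'-y|^2$. The substitution $\zeta=Ty$ therefore gives

$$
Ih_{1,0}(x')=w(x')^s\int_S|Tx'-\zeta|^{-2s}\,dS_\zeta=\kappa\,h_{1,0}(x')^{p-1}.
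$$

Here $\kappa<\infty$ because $2s<m$. Translation and dilation give the same identity for every $h_{d,y_0}$. Thus $Ig=\kappa\,c_0^{2-p}g^{p-1}$. ∎

## 5. A by-product

The proof of Theorem 1 gives more at no extra cost.

**Corollary 6.** *Let $1<p<\infty$, and let $\Phi:[0,\infty)\to[0,\infty)$ be convex with $\Phi(0)=0$. If $\|f\|_p\le1$, then*

$$
\int_B\Phi(|Pf|)\,dV\le\int_B\Phi(\phi)\,dV .
$$

*Proof.* The proofs of Lemma 4 and of (3) work unchanged with $z^q$ replaced by any convex nondecreasing $\Psi(z)\ge0$ such that $\Psi(M\phi)\in L^1(V)$ for all $M$. For $c>0$, the function $\Psi=(\Phi-c)_+$ qualifies: it vanishes near $0$, and $\phi\to0$ at $S$ by Lemma 3, applied with any $q>\max(p,p')$. Let $c\downarrow0$ and use monotone convergence. ∎
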